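\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Infinite rank over the fixed field of an automorphism]
{An elementary proof that elliptic curves have infinite rank over the
fixed field of an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ and let
$\sigma\in\Gal(\overline{K}/K)$. B.-H.~Im proved that
$E(\overline{K}^{\sigma})$ has infinite rank whenever $E(K)$ contains a
point killed by neither $2$ nor $3$. We give a short proof, using one
identity for cubic polynomials and the Lutz--Nagell theorem. No rational
point is needed, and all the points constructed are quadratic over $K$.
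\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and write
$\overline{K}^{\sigma}$ for the fixed field of
$\sigma\in\Gal(\overline{K}/K)$. By a theorem of G.~Frey and M.~Jarden
\cite{fj}, the group $E(\overline{K}^{\sigma})$ has infinite rank for
almost all $\sigma$. M.~Larsen \cite{larsen} obtained the same conclusion
for all $\sigma$ in a nonempty open set, and asked whether it always
holds.

B.-H.~Im answered this question for $K=\bbq$ by means of Heegner points
\cite{imheegner}. In (\cite{im}, Theorem 5.3), she answered it for every
$K$, provided that some $P\in E(K)$ satisfies $2P\neq O$ and $3P\neq O$.
That proof finds a curve of genus $0$ on a quotient $E^{n-1}/A_n$, using
Mergelyan's theorem and weak approximation for intersections of quadrics.
It then applies Hilbert irreducibility, with a separate treatment of real
places.

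Im and Larsen have since proved two more general theorems. In
\cite{cyclic} they treat all abelian varieties, using $A_n$-covers of the
line, a trace argument and a uniform bound on torsion. In \cite{virtual},
building on \cite{hj}, they treat elliptic curves and finitely many
automorphisms at once, using the Hales--Jewett theorem, the Chebotarev
density theorem and a structure theorem for Mordell--Weil groups over
infinite extensions.

The purpose of this paper is to give an elementary proof of Im's theorem.
We show that for every $E/K$ and every $\sigma$, the group
$E(\overline{K}^{\sigma})$ contains infinitely many independent points,
each defined over a quadratic extension of $K$. Beyond basic facts on
primes of number fields, the only result used is the integrality of
torsion points. In particular, we need neither Hilbert irreducibility, nor
heights, nor the Mordell--Weil theorem.

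The strategy is the following. Write $E$ as $y^2=f(x)=x^3+ax+b$, and
suppose that $\sigma(\sqrt d)=-\sqrt d$ for some $d\in K^*$. We write down
$x_1,\ldots,x_4\in K$ such that $f(x_1)f(x_2)f(x_3)f(x_4)$ is $d$ times a
nonzero square. Then $\sigma$ cannot change the sign of all four
$\sqrt{f(x_i)}$, so it fixes one of the points $(x_i,\sqrt{f(x_i)})$. All
four $x_i$ can be given a simple pole at any chosen large prime. This
makes the fixed point non-torsion and independent of the points found
before.

The idea of using a relation modulo squares to force $\sigma$ to fix one
of several quadratic points is due to Larsen \cite{larsen}. Im and
\'A.~Lozano-Robledo \cite{ilr} applied it to certain families of elliptic
curves. Relations of this kind were also found in order to construct
points over finite fields. M.~Ska{\l}ba \cite{skalba} made
$f(x_1)f(x_2)f(x_3)$ a square when $a\neq 0$ (see also \cite{ulas}), and
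A.~Shallue and C.~van de Woestijne \cite{svdw} did so in general, given a
point on an auxiliary conic. Our identity is a variant of the one of
Shallue and van de Woestijne, arranged so that there is no conic to solve
and all the $x_i$ have a common simple pole. The last step, which obtains
independent points from quadratic extensions ramified at new primes, is
classical (compare \cite{fj}).

In section 2, we prove the identity. In section 3, we use it to find
points fixed by $\sigma$ with a pole at a given prime. In section 4, we
deduce that the rank is infinite.

\section{A relation among four values of a cubic polynomial}

We fix once and for all an equation
$$E:\quad y^2=f(x)=x^3+ax+b$$
with $a$ and $b$ in the ring of integers $\mathcal{O}_K$ of $K$.

\begin{lem}\label{lem:identity}
Let $d,t\in K^*$, let $z=(1-d)t$, and assume that $f(z)\neq 0$. Put
$$c=\frac{f(z)}{9dt^2},\qquad x_1=z-3t,\qquad x_2=z+3dt,\qquad x_3=z+c.$$
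Then there is $x_4\in K$ such that
\begin{equation}\label{eq:identity}
f(x_1)f(x_2)f(x_3)=d\,(3tc^2)^2f(x_4).
\end{equation}
\end{lem}

\begin{proof}
Let $g(X)=(X-x_1)(X-x_2)(X-x_3)$. We have
$$x_1+x_2+x_3=c\qquad\mbox{and}\qquad g(z)=(3t)(-3dt)(-c)=f(z).$$
Since $f$ has no $X^2$ term, $f-g$ is therefore a quadratic polynomial
with leading coefficient $c\neq 0$ which vanishes at $z$. Thus
$$f(X)-g(X)=c(z-X)(x_4-X)$$
for some $x_4\in K$, and $g(x_4)=f(x_4)$. Setting $X=x_1,x_2,x_3$ and
multiplying the three equations gives
$$f(x_1)f(x_2)f(x_3)=c^3g(z)g(x_4)=c^3f(z)f(x_4).$$
This is \eqref{eq:identity}, because $f(z)=9dt^2c$.
\end{proof}

\section{Points fixed by $\sigma$ with a pole at a given prime}

For a finite prime $\fp$ of $K$, let $v_\fp$ be the normalized valuation.
As $a$ and $b$ are integral, for $x\in K$ we have $v_\fp(f(x))\geq 0$ if
$v_\fp(x)\geq 0$, and $v_\fp(f(x))=3v_\fp(x)$ if $v_\fp(x)<0$. Hence
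\begin{equation}\label{eq:pole}
v_\fp(x)=-1\quad\Longleftrightarrow\quad v_\fp(f(x))=-3.
\end{equation}

\begin{prop}\label{prop:point}
Let $\sigma\in\Gal(\overline{K}/K)$. For all but finitely many primes
$\fp$ of $K$, there is a point $(x,y)\in E(\overline{K}^{\sigma})$ with
$x\in K$ and $v_\fp(x)=-1$.
\end{prop}

\begin{proof}
The rule $\chi(\alpha)=\sigma(\sqrt{\alpha})/\sqrt{\alpha}$ defines a
homomorphism $\chi:K^*\rightarrow\{\pm1\}$. We must find $x\in K$ with
$v_\fp(x)=-1$ and $\chi(f(x))=1$. If $\chi$ is trivial, any $x$ of
valuation $-1$ will do. Otherwise, choose $d\in K^*$ with $\chi(d)=-1$.
After multiplying $d$ by the square of a suitable positive integer, we may
assume that $d\in\mathcal{O}_K$ and that
$$D=3d(1-d)(d+2)(2d+1)(d^2+7d+1)$$
is nonzero.

Let $\fp$ be any prime not dividing $D$, choose $t\in K$ with
$v_\fp(t)=-1$, and let $z=(1-d)t$. By \eqref{eq:pole}, $v_\fp(f(z))=-3$.
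So Lemma \ref{lem:identity} applies, and $v_\fp(c)=-1$. The formulas
$$x_1=-(d+2)t,\qquad x_2=(2d+1)t,$$
$$x_3=\frac{t}{9d}\left((1-d)(d^2+7d+1)+\frac{a(1-d)}{t^2}
+\frac{b}{t^3}\right)$$
show that $x_1$, $x_2$ and $x_3$ have valuation $-1$. In
\eqref{eq:identity}, the left side then has valuation $-9$ and
$d(3tc^2)^2$ has valuation $-6$. Thus $v_\fp(f(x_4))=-3$, and
$v_\fp(x_4)=-1$ by \eqref{eq:pole}.

In particular, no $f(x_i)$ is zero. Applying $\chi$ to
\eqref{eq:identity}, we obtain
$$\prod_{i=1}^4\chi(f(x_i))=\chi(d)=-1.$$
The four factors cannot all be $-1$, so $\chi(f(x_i))=1$ for some $i$, and
we take $x=x_i$.
\end{proof}

\section{Infinite rank over the fixed field of an arbitrary automorphism}

We need the Lutz--Nagell theorem over number fields, in the form due to
Cassels.

\begin{lem}\label{lem:torsion}
Let $M$ be a finite extension of $K$, and let $\mathfrak{P}$ be a prime of
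$M$ above the rational prime $p$, with ramification index
$e(\mathfrak{P}/p)<p-1$. If $(x,y)\in E(M)$ is a torsion point, then $x$
is integral at $\mathfrak{P}$.
\end{lem}

\begin{proof}
See (\cite{sil}, Chapter VIII, Theorem 7.1).
\end{proof}

We can now prove the main theorem. Let $K(2)\subseteq\overline{K}$ be the
compositum of all quadratic extensions of $K$.

\begin{thm}\label{thm:main}
Let $E$ be any elliptic curve over a number field $K$. For every
$\sigma\in\Gal(\overline{K}/K)$, the group $E(K(2)^{\sigma})$ has infinite
rank, and therefore so does $E(\overline{K}^{\sigma})$.
\end{thm}

\begin{proof}
Let $Q_1,\ldots,Q_r\in E(K(2)^{\sigma})$ be linearly independent, where
$r\geq 0$. It suffices to extend this list by one point. Let $L$ be the
number field generated over $K$ by the coordinates of the $Q_i$. By
Proposition \ref{prop:point}, we can choose a rational prime $p\geq5$
unramified in $L$, a prime $\fp$ of $K$ above $p$, and a point $Q=(x,y)$
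fixed by $\sigma$ with $x\in K$ and $v_\fp(x)=-1$. Since $y^2\in K$, we
have $Q\in E(K(2)^{\sigma})$.

A prime of $K(y)$ above $\fp$ has ramification index at most $2<p-1$ over
$p$, and $x$ is not integral there. By Lemma \ref{lem:torsion}, $Q$ has
infinite order.

Since $v_\fp(y^2)=-3$ is odd and $\fp$ is unramified in $L$, we have
$y\notin L$. The nontrivial automorphism $\tau$ of $L(y)/L$ fixes every
$Q_i$ and sends $Q$ to $(x,-y)=-Q$. Suppose that
$$n_1Q_1+\cdots+n_rQ_r+nQ=O$$
with integers $n_1,\ldots,n_r,n$. Subtracting the image of this relation
under $\tau$ gives $2nQ=O$. Hence $n=0$, and then every $n_i=0$. So
$Q_1,\ldots,Q_r,Q$ are linearly independent.
\end{proof}

\end{document}
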